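\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\pt}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\oo}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\\}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Energies penalizing oscillations in two directions: rectifiability of the defect measure through scalar $BV$ functions}
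\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Goldman and Merlet on a family of non-convex energies depending on a parameter $\te\in(0,1]$. It states that for $\te<1$ the defect measure $\nb_1\nb_2u$ of a bounded function with finite energy is carried by a product of two rectifiable sets and has finite $\te$-mass. The original argument goes through White's rectifiability criterion and the theory of tensor flat chains. Ours uses only traces, the chain rule and the Poincar\'e--Sobolev inequality for scalar $BV$ functions, and it treats all dimensions at once.

We also give a short proof of their rectifiability theorem for Lipschitz functions in the plane when $\te=1$.
\end{abstract}

\section{Introduction}

We work in the setting of~\cite{GM1,GM2}. The space $\R^n$ is the orthogonal sum of two subspaces $\X_1,\X_2$ of dimensions $n_1,n_2\ge1$, and $\Om=\Om_1\times\Om_2$ with $\Om_l\subset\X_l$ a bounded domain. Points of $\Om$ are written $(x,y)$, and increments $z=z_1+z_2$ with $z_l\in\X_l$. We set
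\[
\Delta_zu:=u(\cdot+z)-u,\qquad \Om_l^\eps:=\{p\in\Om_l: d(p,\X_l\setminus\Om_l)>\eps\},\qquad\Om^\eps:=\Om_1^\eps\times\Om_2^\eps.
\]
Let $\te_1,\te_2>0$ with $\te:=\te_1+\te_2\le1$. Let $\rho\ge0$ be a radial kernel of integral $1$ supported in the unit ball, and let $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$. The energy is
\[
\E(u):=\liminf_{\eps\downarrow0}\E_\eps(u),\qquad
\E_\eps(u):=\int_{\R^n}\left(\int_{\Om^\eps}|\Delta_{z_1}u|^{\te_1}|\Delta_{z_2}u|^{\te_2}\right)\frac{\rho_\eps(z)}{|z|^2}\,dz .
\]
Goldman and Merlet proved in~\cite{GM1} that $\E(u)=0$ exactly when $u$ depends on only one of the variables $x$, $y$. They also showed that for bounded $u$ of finite energy the \emph{defect measure}
\[
\mu[u]:=\nb_1\nb_2u
\]
is a finite measure with values in $\X_1\otimes\X_2$. Its structure is described in~\cite{GM2}. Our purpose is to obtain this description by simpler means. No result of these two papers is used in the proofs.

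\subsection{The case $\te<1$}

The main theorem of~\cite{GM2} is the tensor rectifiability of $\mu[u]$.

\begin{theorem}[{\cite[Theorem~1.12]{GM2}}]\label{thm:main}
Let $\te<1$ and let $u\in L^\oo(\Om)$ satisfy $\E(u)<\oo$. There exist $(n_l-1)$-rectifiable sets $\Sigma_l\subset\Om_l$ with Borel unit normals $\nu_l:\Sigma_l\to\X_l$, for $l=1,2$, and a Borel function $m$ on $\Sigma:=\Sigma_1\times\Sigma_2$ with the following properties.
\begin{enumerate}[(i)]
\item The set $\Sigma$ is $(n-2)$-rectifiable, with approximate tangent space $(\nu_1(x),\nu_2(y))^\perp$ at $\HH^{n-2}$-almost every $(x,y)\in\Sigma$.
\item There holds $\mu[u]=m\,(\nu_1\otimes\nu_2)\,\HH^{n-2}\restr\Sigma$.
\item We have $\displaystyle\int_\Sigma|m|^\te\,d\HH^{n-2}\les\E(u)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{GM2} has three stages. A covering argument settles the case $n=2$. Then $\mu[u]$ is identified with a current, which is rectifiable by White's slicing criterion~\cite{White}. Last, the product structure is deduced from the main theorem of~\cite{GMtfc}. That theorem rests on the theory of tensor flat chains, on the decomposition theorem of~\cite{GMdec} and on White's criterion for chains whose coefficients are themselves chains. It applies to general normal chains, and we do not reprove it.

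We proceed in the opposite order and find $\Sigma_1$ and $\Sigma_2$ first. The starting point is the estimate
\[
\int|\Delta_{z_1}\Delta_{z_2}u|^\te\les\E(u)\,|z_1||z_2|
\]
for increments along suitable axes (Lemma~\ref{lem:mixed}). The rest follows from two observations about a bounded function $g$ of a single variable in $\R^d$ such that $\int|\Delta_hg|^\sigma\le N|h|$ with $\sigma<1$ (Lemma~\ref{lem:scalar}).
\begin{enumerate}[($*$)]
\item The derivative of $g$ is a pure jump measure, and its $\sigma$-mass is controlled by $N$.
\item If $\sigma\ge1-1/d$ and $\psi$ has zero mean, then $|\int g\psi|^\sigma\le C_\psi N$.
\end{enumerate}
By the first one, the differences $u(\cdot,y+h)-u(\cdot,y)$ are pure jump functions. The difficulty is that their jump sets might move continuously with $y$. The second observation excludes this. Applied in the variable $y$, it shows that the averages $x\mapsto\int u(x,y)\psi(y)\,dy$ again satisfy a bound of the above type, so that they too are pure jump functions. The jump sets of countably many averages form $\Sigma_1$, and $\Sigma_2$ is obtained symmetrically. The multiplicity $m$ is then the jump across $\Sigma_2$ of the jump of $u$ across $\Sigma_1$.

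\begin{remark}
Several ingredients are borrowed. The control of mixed differences by the energy, which opens the proof of Lemma~\ref{lem:mixed}, is the key idea of~\cite{GM1}. The first observation is close to known results: see~\cite[Lemma~2.4]{GM2} for $d=1$, and~\cite{HP} for bounds on jumps by difference quotients. We prove it by inserting oscillating functions in the chain rule, in the spirit of Alberti and Mantegazza~\cite{AM}. The threshold $1-1/d$ is familiar from branched transport~\cite{Xia}, and an isoperimetric inequality for concave masses also drives~\cite{GMdec}. Describing a vector-valued $BV$ map by countably many scalar ones is classical, see~\cite{Amb}. A different reduction of rectifiability questions to scalar $BV$ functions, for integral currents, was recently given by Del Nin~\cite{DelNin}.
\end{remark}

\subsection{The case $\te=1$ (Lipschitz functions in the plane)}

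The other rectifiability result of~\cite{GM2} also has a short proof.

\begin{theorem}[{\cite[Theorems~1.19 and~3.2]{GM2}}]\label{thm:lip}
Let $n_1=n_2=1$ and let $u$ be Lipschitz continuous on $\Om$. Assume that
\begin{equation}\label{eq:incl}
\pt_1u\,\pt_2u=0\ \text{ a.e.}\qquad\text{and}\qquad\mu[u]\text{ is a Radon measure},
\end{equation}
which is the case if $\te=1$ and $\E(u)<\oo$. Then $\mu[u]=m\,\HH^1\restr\Sigma$ with $\Sigma$ a $1$-rectifiable set and $m$ a Borel function. At $\HH^1$-almost every point of $\Sigma$, the gradient $\nb u$ has strong traces $(\alpha,0)$ and $(0,\beta)$ with $\alpha\beta\neq0$, the tangent line is spanned by $(\beta,\alpha)$, and
\[
|m|=\frac{|\alpha\beta|}{\sqrt{\alpha^2+\beta^2}}.
\]
\end{theorem}

In~\cite{GM2} this is obtained by following the corners of the level sets of $u$. We observe instead that $\mu[u]$ is carried by countably many sets of the form $\{f(x)=g(y)\}$ with $f'\ne0$ and $g'\ne0$, where $f$ and $g$ are partial averages of $u$.

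\subsection{Conventions and notation}

We write $a\les b$ if $a\le Cb$ with $C$ depending only on $n_1,n_2,\te_1,\te_2$ and $\rho$. Bounded functions are identified with bounded Borel representatives. A Borel set is $k$-rectifiable if countably many $C^1$ submanifolds of dimension $k$ cover it up to an $\HH^k$-null set. Its approximate tangent spaces are then, almost everywhere, those of the submanifolds. For $k=0$ this means that the set is countable.

We rely on the following standard facts from~\cite{AFP}. Here $\om\subset\R^d$ is open and bounded, and $g\in BV(\om)$ is real-valued.
\begin{enumerate}[(F1)]
\item \emph{Structure and chain rule} \cite[Section~3.9, Theorems~3.78 and~3.96]{AFP}. The jump set $J_g$ is $(d-1)$-rectifiable and $Dg=\widetilde Dg+(g^+-g^-)\nu_g\HH^{d-1}\restr J_g$, where the diffuse part $\widetilde Dg$ does not charge $J_g$. If $\Phi\in C^1(\R,\mathbb C)$ is Lipschitz and $\tilde g$ denotes the approximate limit of $g$, then
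\[
D(\Phi\circ g)=\Phi'(\tilde g)\,\widetilde Dg+\big(\Phi(g^+)-\Phi(g^-)\big)\nu_g\,\HH^{d-1}\restr J_g .
\]
\item \emph{Traces} \cite[Theorem~3.77]{AFP}. Let $S\subset\om$ be $(d-1)$-rectifiable with Borel unit normal $\nu$. For $p\in S$, let $T_kg(p)$ be the mean of $g$ on the half ball $\{q\in B_{1/k}(p):(q-p)\cdot\nu(p)>0\}$ minus its mean on the opposite half ball, with $g$ extended by $0$. Then $T_kg$ converges $\HH^{d-1}$-a.e.\ on $S$ to a function $[g]$, and
\[
Dg\restr S=[g]\,\nu\,\HH^{d-1}\restr S.
\]
In particular $|[g]|=|g^+-g^-|\mathbf 1_{J_g}$ almost everywhere on $S$.
\item \emph{Poincar\'e--Sobolev inequality} \cite[Remark~3.50]{AFP}. If $\om$ is a ball, $\int_\om g=0$ and $1\le r\le d/(d-1)$, then $\|g\|_{L^r(\om)}\le C(\om,r)|Dg|(\om)$. For $d=1$ every $r\ge1$ is allowed.
\end{enumerate}
The linear operators $T_k$ are defined on all bounded functions, whether or not they are in $BV$.

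\subsection{Outline of the paper}

Section~\ref{sec:main} contains the two lemmas and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:lip} is proved in Section~\ref{sec:lip}.

\section{The case $\te<1$}\label{sec:main}

\subsection{Mixed differences}

The first lemma is the only place in this section where the definition of the energy is used. It also holds for $\te=1$.

\begin{lemma}\label{lem:mixed}
Let $u\in L^\oo(\Om)$ with $\E(u)<\oo$. There are orthonormal bases $(e_i)$ of $\X_1$ and $(f_j)$ of $\X_2$ such that, for all $i,j$, all $s,t>0$ and all $\sigma\in[\te,1]$,
\begin{equation}\label{eq:mixed}
\int_{\Om_1^s\times\Om_2^t}|\Delta_{se_i}\Delta_{tf_j}u|^\sigma\les\|u\|_\oo^{\sigma-\te}\,\E(u)\,st .
\end{equation}
In particular $\mu[u]$ is a finite measure.
\end{lemma}

\begin{proof}
Since $|\Delta_{z_1}\Delta_{z_2}u|\le4\|u\|_\oo$, it suffices to prove~\eqref{eq:mixed} for $\sigma=\te$. The last assertion follows from the case $\sigma=1$ by dividing by $st$ and letting $s=t\downarrow0$.

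\step{Step 1. One small rectangle.}
For $|z|<\eps$ let $G_\eps(z):=\int_{\Om^{2\eps}}|\Delta_{z_1}\Delta_{z_2}u|^\te$. Using the triangle inequality in two ways, we get for $p\in\Om^{2\eps}$
\begin{multline*}
|\Delta_{z_1}\Delta_{z_2}u(p)|^\te\le\big(|\Delta_{z_1}u(p)|^{\te_1}+|\Delta_{z_1}u(p+z_2)|^{\te_1}\big)\\
\times\big(|\Delta_{z_2}u(p)|^{\te_2}+|\Delta_{z_2}u(p+z_1)|^{\te_2}\big).
\end{multline*}
Each of the four products is of the form $|\Delta_{\pm z_1}u|^{\te_1}|\Delta_{\pm z_2}u|^{\te_2}$, evaluated at one of the points $p,\,p+z_1,\,p+z_2,\,p+z$ of $\Om^\eps$. As $\rho$ is radial, it follows that
\[
\int G_\eps(z)\frac{\rho_\eps(z)}{|z|^2}\,dz\le4\,\E_\eps(u).
\]
For the same reason, the left-hand side is unchanged if we replace $G_\eps(z)$ by the mean of $G_\eps(|z_1|e_i+|z_2|f_j)$ over all pairs of orthonormal bases, with respect to Haar measure. Moreover $\int|z_1||z_2||z|^{-2}\rho_\eps(z)\,dz$ is positive and independent of $\eps$. Hence there are numbers $a,b\in(0,\eps)$ and bases $(e_i^\eps)$, $(f_j^\eps)$ such that
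\begin{equation}\label{eq:small}
\sum_{i,j}G_\eps(ae^\eps_i+bf^\eps_j)\les ab\,\E_\eps(u).
\end{equation}

\step{Step 2. Tiling.}
We let $\eps\downarrow0$ along a sequence for which $\E_\eps(u)\to\E(u)$ and the bases converge, to $(e_i)$ and $(f_j)$ say. Fix $s,t>0$ and a compact set $U\subset\Om_1^s\times\Om_2^t$, and let $P:=\lfloor s/a\rfloor$, $Q:=\lfloor t/b\rfloor$. The function $\Delta_{Pae_i^\eps}\Delta_{Qbf_j^\eps}u$ is the sum of $PQ$ translates of $\Delta_{ae_i^\eps}\Delta_{bf_j^\eps}u$. For small $\eps$ the corresponding translates of $U$ lie in $\Om^{2\eps}$. By subadditivity of $\tau\mapsto\tau^\te$ and~\eqref{eq:small},
\[
\int_U|\Delta_{Pae_i^\eps}\Delta_{Qbf_j^\eps}u|^\te\le PQ\,G_\eps(ae^\eps_i+bf^\eps_j)\les st\,\E_\eps(u).
\]
Now $Pae_i^\eps\to se_i$ and $Qbf_j^\eps\to tf_j$, and translations are continuous in $L^1$. We obtain~\eqref{eq:mixed} by passing to the limit and then exhausting $\Om_1^s\times\Om_2^t$ by compact sets.
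\end{proof}

\subsection{Functions of a single variable}

Let $\om\subset\R^d$ be open and bounded, and let $(e_i)$ be an orthonormal basis. For $0<\sigma\le1$ and $g$ a bounded function on $\om$, real or complex, we define
\[
N_\sigma(g,\om):=\liminf_{k\to\oo}\ k\sum_{i=1}^d\int_{\om^{1/k}}|\Delta_{e_i/k}\,g|^\sigma .
\]
Difference quotients converge to derivatives in the sense of distributions, so
\begin{equation}\label{eq:tv}
|Dg|(\om)\le N_1(g,\om)\le(2\|g\|_\oo)^{1-\sigma}N_\sigma(g,\om).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $0<\sigma<1$ and let $g\in L^\oo(\om)$ be real-valued with $N_\sigma(g,\om)<\oo$.
\begin{enumerate}[(i)]
\item We have $g\in BV(\om)$, $\widetilde Dg=0$ and
\[
\int_{J_g}|g^+-g^-|^\sigma\,d\HH^{d-1}\le N_\sigma(g,\om).
\]
\item If $\om$ is a ball, $\sigma\ge1-1/d$ and $\psi\in L^\oo(\om)$ has zero mean, then
\[
\left|\int_\om g\psi\right|^\sigma\le C(\om,\sigma,\psi)\,N_\sigma(g,\om).
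\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:tv}, $g\in BV(\om)$. Since $0<\sigma<1$, scaling shows that for some $c_\sigma\in(0,\oo)$,
\begin{equation}\label{eq:fourier}
|\tau-\tau'|^\sigma=c_\sigma\int_0^\oo|e^{\ii\xi\tau}-e^{\ii\xi\tau'}|\,\frac{d\xi}{\xi^{1+\sigma}}\qquad\text{for }\tau,\tau'\in\R.
\end{equation}
We insert this in the definition of $N_\sigma$. Fatou's lemma, \eqref{eq:tv} and the chain rule give
\begin{align*}
N_\sigma(g,\om)&\ge c_\sigma\int_0^\oo|D(e^{\ii\xi g})|(\om)\,\frac{d\xi}{\xi^{1+\sigma}}\\
&=c_\sigma\int_0^\oo\left(\xi\,|\widetilde Dg|(\om)+\int_{J_g}|e^{\ii\xi g^+}-e^{\ii\xi g^-}|\,d\HH^{d-1}\right)\frac{d\xi}{\xi^{1+\sigma}}.
\end{align*}
As $\int_0^\oo\xi^{-\sigma}d\xi=\oo$, we must have $\widetilde Dg=0$. By~\eqref{eq:fourier}, the remaining term equals $\int_{J_g}|g^+-g^-|^\sigma d\HH^{d-1}$.

\smallskip
(ii) By the intermediate value theorem there is $c\in\R$ such that $w:=|g-c|^\sigma\sign(g-c)$ has zero mean. We have $|\Delta_hw|\le2|\Delta_hg|^\sigma$, whence $|Dw|(\om)\le2N_\sigma(g,\om)$ by~\eqref{eq:tv}. Applying (F3) with $r=1/\sigma$, we find
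\[
\|g-c\|_{L^1(\om)}^\sigma=\|w\|_{L^{1/\sigma}(\om)}\le C\,N_\sigma(g,\om).
\]
The claim follows because $\int g\psi=\int(g-c)\psi$.
\end{proof}

\subsection{Tensor rectifiability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $\mu:=\mu[u]$ and define $N_\sigma$ on $\X_1$ and $\X_2$ with the bases of Lemma~\ref{lem:mixed}. By~\eqref{eq:mixed} and Fatou's lemma, we have for $\sigma\in[\te,1]$ and $s,t>0$,
\begin{align}
\int_{\Om_1^s}N_\sigma\big((\Delta_{se_i}u)(x,\cdot),\Om_2\big)\,dx&\les\|u\|_\oo^{\sigma-\te}\,\E(u)\,s,\label{eq:Nx}\\
\int_{\Om_2^t}N_\sigma\big((\Delta_{tf_j}u)(\cdot,y),\Om_1\big)\,dy&\les\|u\|_\oo^{\sigma-\te}\,\E(u)\,t.\label{eq:Ny}
\end{align}
For $\vhi\in C_c^\oo(\Om_2)$ and $1\le j\le n_2$ we introduce the average
\[
v_{\vhi,j}(x):=-\int_{\Om_2}u(x,y)\,\pt_{f_j}\vhi(y)\,dy .
\]
Let $\mu_j:=\nb_1\pt_{f_j}u$ be the $j$-th column of $\mu$. Testing $\mu_j$ with products $\zeta(x)\vhi(y)$ shows that $v_{\vhi,j}\in BV(\Om_1)$ and
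\begin{equation}\label{eq:Dv}
Dv_{\vhi,j}(A)=\int_{A\times\Om_2}\vhi(y)\,d\mu_j(x,y)\qquad\text{for every Borel set }A\subset\Om_1.
\end{equation}

\step{Step 1. The sets $\Sigma_1$ and $\Sigma_2$.}
Let $\sigma:=\max(\te,1-1/n)<1$, and assume that $\vhi$ is supported in a ball $B\subset\Om_2$. We apply Lemma~\ref{lem:scalar}(ii) to $g=(\Delta_{se_i}u)(x,\cdot)$ and $\psi=\pt_{f_j}\vhi$, and integrate in $x$. By~\eqref{eq:Nx},
\[
\int_{\Om_1^s}|\Delta_{se_i}v_{\vhi,j}|^\sigma\le C\int_{\Om_1^s}N_\sigma\big((\Delta_{se_i}u)(x,\cdot),B\big)\,dx\le C's,
\]
with $C,C'$ independent of $s$. Thus $N_\sigma(v_{\vhi,j},\Om_1)<\oo$, and $\widetilde Dv_{\vhi,j}=0$ by Lemma~\ref{lem:scalar}(i).

We choose a countable family of such functions $\vhi$ whose span is dense in $C_0(\Om_2)$. Let $\Sigma_1\subset\Om_1$ be a countable union of $C^1$ hypersurfaces which covers $\HH^{n_1-1}$-almost all of the jump sets of the corresponding functions $v_{\vhi,j}$. If $A\subset\Om_1\setminus\Sigma_1$, then~\eqref{eq:Dv} vanishes for all $j$ and all $\vhi$ in the family. Hence $\mu(A\times A')=0$ for every Borel set $A'\subset\Om_2$, and $\mu$ is concentrated on $\Sigma_1\times\Om_2$. Exchanging the variables we obtain $\Sigma_2\subset\Om_2$, and
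\begin{equation}\label{eq:conc}
\mu\text{ is concentrated on }\Sigma:=\Sigma_1\times\Sigma_2.
\end{equation}

Let $\nu_l$ be a Borel unit normal to $\Sigma_l$, and let $\lambda_l:=\HH^{n_l-1}\restr\Sigma_l$, a $\sigma$-finite measure. The set $\Sigma$ is a countable union of products of two $C^1$ hypersurfaces. This gives~(i) and, by the area formula, $\HH^{n-2}\restr\Sigma=\lambda_1\otimes\lambda_2$. From now on the symbols $T_k$ and $[\,\cdot\,]$ of (F2) refer to $\Sigma_1$ for functions of $x$, and to $\Sigma_2$ for functions of $y$.

\step{Step 2. The jump of $u$ across $\Sigma_1$.}
The functions $u(\cdot,y)$ need not be in $BV$, so we define their jump by a weak limit. The Borel functions $F_k(x,y):=T_k(u(\cdot,y))(x)$ are bounded by $2\|u\|_\oo$ on $\Sigma_1\times\Om_2$. A subsequence converges weakly-$*$ in $L^\oo(\lambda_1\otimes dy)$ to a bounded Borel function $F$. We claim that for every $\vhi\in C_c^\oo(\Om_2)$, every $j$ and every $t>0$,
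\begin{align}
-\int_{\Om_2}F(x,y)\,\pt_{f_j}\vhi(y)\,dy&=[v_{\vhi,j}](x)&&\lambda_1\text{-a.e.},\label{eq:F1}\\
\Delta_{tf_j}F(x,y)&=[(\Delta_{tf_j}u)(\cdot,y)](x)&&\lambda_1\otimes dy\text{-a.e.\ on }\Sigma_1\times\Om_2^t.\label{eq:F2}
\end{align}
Note that $(\Delta_{tf_j}u)(\cdot,y)\in BV(\Om_1)$ for almost every $y\in\Om_2^t$, by~\eqref{eq:Ny} and~\eqref{eq:tv}. By linearity, both identities hold with $F_k$ in place of $F$ and $T_k$ in place of $[\,\cdot\,]$. Along the subsequence, the left-hand sides converge weakly-$*$, while the right-hand sides are uniformly bounded and converge almost everywhere by (F2). This proves the claim.

\step{Step 3. The multiplicity.}
Combining~\eqref{eq:F2}, Lemma~\ref{lem:scalar}(i) and~\eqref{eq:Ny} with $\sigma=\te$, we get
\[
\int_{\Om_2^t}\int_{\Sigma_1}|\Delta_{tf_j}F|^\te\,d\lambda_1\,dy\le\int_{\Om_2^t}N_\te\big((\Delta_{tf_j}u)(\cdot,y),\Om_1\big)\,dy\les\E(u)\,t.
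\]
We take $t=1/k$, multiply by $k$ and sum over $j$. With $F_x:=F(x,\cdot)$, Fatou's lemma yields
\begin{equation}\label{eq:NF}
\int_{\Sigma_1}N_\te(F_x,\Om_2)\,d\lambda_1(x)\les\E(u).
\end{equation}
By~\eqref{eq:tv}, $F_x\in BV(\Om_2)$ for $\lambda_1$-almost every $x$, and $x\mapsto|DF_x|(\Om_2)$ is $\lambda_1$-integrable. We define a bounded Borel function on $\Sigma$ by
\[
m(x,y):=\limsup_{k\to\oo}T_kF_x(y),
\]
so that $m(x,\cdot)=[F_x]$ $\lambda_2$-a.e.\ whenever $F_x\in BV(\Om_2)$. By Lemma~\ref{lem:scalar}(i) we have $\int|m(x,\cdot)|^\te d\lambda_2\le N_\te(F_x,\Om_2)$ for $\lambda_1$-almost every $x$. Together with~\eqref{eq:NF} this proves~(iii).

\step{Step 4. Identification of $\mu$.}
Let $A\subset\Sigma_1$ be a Borel set. By~\eqref{eq:Dv}, (F2) and~\eqref{eq:F1}, for every $\vhi\in C_c^\oo(\Om_2)$ and every $j$,
\[
\int_{A\times\Om_2}\vhi(y)\,d\mu_j=\int_A[v_{\vhi,j}]\,\nu_1\,d\lambda_1=\int_A\left(\int_{\Om_2}\vhi\;d(f_j\cdot DF_x)\right)\nu_1(x)\,d\lambda_1(x).
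\]
Since test functions determine finite measures on $\Om_2$, it follows that
\begin{equation}\label{eq:disint}
\mu(A\times A')=\int_A\nu_1(x)\otimes DF_x(A')\,d\lambda_1(x)\qquad\text{for every Borel set }A'\subset\Om_2.
\end{equation}
If $A'\subset\Sigma_2$, then $DF_x(A')=\int_{A'}m(x,\cdot)\,\nu_2\,d\lambda_2$ by (F2). Therefore $\mu$ and $m\,(\nu_1\otimes\nu_2)\,\lambda_1\otimes\lambda_2$ agree on the Borel rectangles of $\Sigma$. In view of~\eqref{eq:conc}, this proves~(ii).
\end{proof}

\begin{remark}
For $n_1=1$ the set $\Sigma_1$ is countable and, taking $\nu_1=1$, formula~\eqref{eq:disint} reads $\mu[u]=\sum_{x\in\Sigma_1}\delta_x\otimes DF_x$. This is the decomposition of $\mu[u]$ in~\cite[Proposition~1.13]{GM2}. For $n_1=n_2=1$ the measure is atomic, as in~\cite[Theorem~1.9]{GM2}.

If $u$ takes integer values, then so does $m$ almost everywhere. Indeed, \eqref{eq:F2} then gives $N_1(e^{2\pi\ii F_x},\Om_2)=0$ for $\lambda_1$-almost every $x$, and the chain rule shows that the jumps of $F_x$ are integers.
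\end{remark}

\section{The case $\te=1$}\label{sec:lip}

Here $\Om_1$ and $\Om_2$ are intervals. We use three more standard facts.
\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item If $a\in L^1(\Om)$ and $\pt_2a$ is a finite measure, then $a_x:=a(x,\cdot)\in BV(\Om_2)$ for almost every $x$ and $\int|Da_x|(\Om_2)\,dx<\oo$ \cite[Theorem~3.103]{AFP}. By Fubini's theorem, $\pt_2a=dx\otimes Da_x$.
\item For $g\in BV$, the measure $\widetilde Dg$ does not charge $\{\tilde g=0\}$ \cite[Proposition~3.92]{AFP}.
\item A Lipschitz function on an interval coincides, together with its derivative, with a $C^1$ function outside a set of arbitrarily small measure \cite[3.1.16]{Federer}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $a:=\pt_1u$, $b:=\pt_2u$ and $\mu:=\mu[u]$. We first check that~\eqref{eq:incl} holds when $\te=1$ and $\E(u)<\oo$. By Lemma~\ref{lem:mixed}, $\mu$ is a finite measure. By rescaling $z$ and using Fatou's lemma,
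\[
\left(\int|z_1|^{\te_1}|z_2|^{\te_2}\frac{\rho(z)}{|z|^2}\,dz\right)\int_\Om|a|^{\te_1}|b|^{\te_2}\le\liminf_{\eps\downarrow0}\eps\,\E_\eps(u)=0,
\]
so $ab=0$ almost everywhere.

From now on we only assume~\eqref{eq:incl}. The conclusion being local, we may suppose that $\mu$ is finite. Since $\mu=\pt_2a=\pt_1b$, (F4) gives
\begin{equation}\label{eq:slices}
\mu=dx\otimes Da_x=Db_y\otimes dy,\qquad\text{where }b_y:=b(\cdot,y).
\end{equation}
In particular, $\mu$ does not charge $Z\times\Om_2$ or $\Om_1\times Z$ when $Z$ is Lebesgue negligible.

\step{Step 1. The measure is carried by countably many curves.}
For intervals $I\subset\Om_1$ and $J\subset\Om_2$ with rational endpoints, we consider the Lipschitz functions
\[
f_J(x):=\frac1{|J|}\int_Ju(x,y)\,dy,\qquad g_I(y):=\frac1{|I|}\int_Iu(x,y)\,dx.
\]
Almost every $x$ has the following properties: $a_x\in BV(\Om_2)$; the product of $a_x$ and the derivative of $u(x,\cdot)$ vanishes almost everywhere; and $f_J'(x)=|J|^{-1}\int_Ja_x$ for every $J$. We fix such an $x$.

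By (F5), at $|Da_x|$-almost every $y$ at least one of the one-sided limits $a_x(y\pm)$ is nonzero. On some interval with endpoint $y$, the function $a_x$ is then almost everywhere positive or almost everywhere negative. Hence $u(x,\cdot)$ is constant on this interval. For any rational interval $J$ contained in it, we get
\[
u(x,y)=f_J(x)\qquad\text{and}\qquad f_J'(x)\ne0.
\]
By~\eqref{eq:slices}, $|\mu|$-almost every $(x,y)$ satisfies these two relations for some $J$. Symmetrically, it satisfies $u(x,y)=g_I(y)$ and $g_I'(y)\ne0$ for some $I$. Thus $\mu$ is concentrated on the union of the countably many Borel sets
\[
\{(x,y):\ f_J(x)=g_I(y),\ f_J'(x)\neq0,\ g_I'(y)\ne0\}.
\]
By (F6), after discarding negligible sets of values of $x$ and $y$, we may replace the functions $f_J$ and $g_I$ by countably many $C^1$ functions. The implicit function theorem now shows that $\mu$ is concentrated on countably many graphs $\Gamma=\{y=\gamma(x)\}$, where $\gamma$ is a $C^1$ diffeomorphism between two intervals.

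\step{Step 2. Traces.}
We fix such a graph and extend $a$ by $0$ outside $\Om$. The bounded measurable functions
\[
A(x):=a_x(\gamma(x)+),\qquad\eta_k(x):=\esssup_{0<t<1/k}|a(x,\gamma(x)+t)-A(x)|
\]
satisfy $\eta_k\to0$ almost everywhere. Let $x_0$ be a Lebesgue point of $A$ and of all the $\eta_k$, with $\eta_k(x_0)\to0$. For every $L>0$,
\[
\limsup_{r\downarrow0}\frac1{2Lr^2}\int_{x_0-r}^{x_0+r}\int_0^{Lr}|a(x,\gamma(x)+t)-A(x_0)|\,dt\,dx\le\inf_k\eta_k(x_0)=0.
\]
Since $\Gamma$ is $C^1$, this says that $A(x_0)$ is the strong trace of $a$ from above at $(x_0,\gamma(x_0))$: the mean of $|a-A(x_0)|$ on the corresponding half discs tends to $0$. The same argument applies from below, and to $b$ along horizontal lines.

Let $\nu=(\nu^1,\nu^2)$ be a unit normal to $\Gamma$. We have shown that $\nb u$ has strong traces $(a^\pm,b^\pm)$ on the sides $\pm\nu$ at $\HH^1$-almost every point of $\Gamma$. They inherit the relation $a^\pm b^\pm=0$ from $ab=0$.

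\step{Step 3. The multiplicity.}
On $\Gamma$ we have $dx=|\nu^2|\,d\HH^1$ and $dy=|\nu^1|\,d\HH^1$. Restricting~\eqref{eq:slices} to $\Gamma$ therefore gives
\[
\mu\restr\Gamma=m\,\HH^1\restr\Gamma\qquad\text{with}\qquad m=(a^+-a^-)\,\nu^2=(b^+-b^-)\,\nu^1.
\]
Where $m\ne0$, both $a$ and $b$ jump. As $a^\pm b^\pm=0$, up to reversing $\nu$ we must have $(a^+,b^+)=(\alpha,0)$ and $(a^-,b^-)=(0,\beta)$ with $\alpha\beta\ne0$. Then $\nu=m\,(-1/\beta,1/\alpha)$. This vector is orthogonal to $(\beta,\alpha)$, and $|\nu|=1$ gives the formula for $|m|$. We conclude by making the graphs disjoint and taking for $\Sigma$ the union of their subsets $\{m\ne0\}$.
\end{proof}

\end{document}
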